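\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm, amsmath, amssymb, mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conventions}{Notational Conventions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sPre}{s\mathbf{Pre}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Hom}{\mathbf{hom}_{*}}
\newcommand{\site}{\mathscr{C}}
\newcommand{\bool}{\mathscr{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dom}{\mathfrak{d}}
\newcommand{\bd}{\partial\Delta}

\begin{document}
\title{Generators for the Local Joyal Model Structure}
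\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper identifies the fibrations of the local Joyal model structure. Meadows \cite[Theorem 3.3]{M1} constructed this model structure on the simplicial presheaves on a small site $\site$, with the monomorphisms as cofibrations and the local Joyal equivalences as weak equivalences. His fibrations are defined by lifting against all trivial cofibrations. His proof shows that it is enough to lift against all those bounded by a certain cardinal larger than $2^{2^{\kappa}}$, where $\kappa=\max(\aleph_0,|Mor(\site)|)$. The main result here, Theorem \ref{main}, reproves the existence of the model structure and strengthens it in three ways.
\begin{enumerate}
\item On every site there is an explicit set of generating trivial cofibrations, each with at most $\kappa$ simplices. They are assembled from a fixed countable list of finite simplicial sets, and the only parameters are covering sieves and natural numbers.
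\item On the one-point site, that is, for the Joyal model structure itself, one can use a family $j_{n,g}$ indexed by a number $n$ and a function $g:\omega\to\omega$. It is enough to let $g$ run through any cofinal set of functions.
\item Unless the topos is trivial, every generating set has at least $\dom$ simplices in total, where $\dom$ is the dominating number. For the Joyal model structure the minimum is exactly $\dom$. In particular, that model structure is not generated by countably many maps of countable simplicial sets.
\end{enumerate}
The same methods settle when the fibrations of simplicial sheaves on a complete Boolean algebra $\bool$ can be detected in sections: this happens if and only if $\bool$ is weakly distributive (Theorem \ref{boolmain}). The sectionwise description is asserted for all $\bool$ in \cite[Theorem 4.2]{M1}, so that statement needs this additional hypothesis.

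For Jardine's model structure, all fibrations were described by Dugger, Hollander and Isaksen \cite{DHI}. For the local Joyal structure, descent criteria for objects are given in \cite{M2}, but a description of arbitrary fibrations has been missing even over a point. There the fibrations are well understood when the codomain is a quasi-category \cite[Corollary 2.4.6.5]{Lurie}. Stevenson \cite{St} records the problem of finding explicit generating trivial cofibrations and proposes a description of all fibrations, which was refuted by Campbell \cite{C1}. The lack of a description is noted again in \cite{C2}. Item 2 answers this problem, and item 3 shows that no countable list of countable maps could have done so.

Section 1 computes the mapping spaces of an arbitrary simplicial set by spaces of edge paths, using the necklaces and the ``gadget'' argument of Dugger and Spivak \cite{DS1}. This gives a test for Joyal equivalences by finite extension problems, modelled on the test of Dugger and Isaksen \cite{DI} for weak equivalences. Section 2 uses Boolean localization to show that the local form of the test detects local Joyal equivalences.

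Section 3 constructs the generators and the model structure. The construction is an explicit form of J.~Smith's solution set argument, which Beke \cite{Beke} applied to classes of weak equivalences defined by geometric axioms. Section 4 proves the lower bound. As in Campbell's example, the obstruction is a trivial cofibration which itself has the right lifting property with respect to the proposed generators. Section 5 treats sheaves on a Boolean algebra.

\begin{conventions}
The nerve functor is $N$, and its left adjoint, the path category functor, is $P$. The functor $P$ preserves finite products and takes Joyal equivalences to equivalences of categories. Fibrations of the Joyal model structure are called \textbf{quasi-fibrations}. The functor $\cL$ is the fibrant replacement given by the small object argument for inner horns, applied sectionwise to presheaves. It preserves monomorphisms, and $X\to\cL X$ is bijective on vertices and induces an isomorphism of path categories. An \textbf{edge} is a $1$-simplex, possibly degenerate.

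Objects of $\site$ are identified with representable presheaves, and $L^2$ is sheafification. Fix a Boolean localization $p:\Sh(\bool)\to\Sh(\site)$, that is, a surjective geometric morphism with $\bool$ a complete Boolean algebra. Following \cite[Definition 3.1]{M1}, $f$ is a \textbf{local Joyal equivalence} if $L^2\cL p^*L^2(f)$ is a sectionwise Joyal equivalence. A \textbf{trivial cofibration} is a monomorphism which is a local Joyal equivalence. A \textbf{quasi-injective fibration} is a map with the right lifting property with respect to all trivial cofibrations. Numbering in \cite{M1} refers to the arXiv version.

An \textbf{arrow} is a map regarded as an object of the arrow category, so a map of arrows is a commutative square. An arrow of simplicial sets is finite if its source and target are. The \textbf{size} of a monomorphism $A\to B$ of simplicial presheaves is the cardinality of $\coprod_{U,n}B(U)_n$. The size of a set of monomorphisms is the sum of their sizes.

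The set $\omega^\omega$ of functions $\omega\to\omega$ is ordered pointwise, and $g|s$ is the sequence $(g(0),\dots,g(s-1))$. The \textbf{dominating number} $\dom$ is the least cardinality of a cofinal subset of $\omega^\omega$. One has $\aleph_1\le\dom\le2^{\aleph_0}$; see \cite{Blass}.
\end{conventions}

\section{Quasi-Categories and Spaces of Paths}

\begin{definition}
A \textbf{bipointed} simplicial set is a simplicial set $X$ with an ordered pair of vertices, written $(X;x,x')$ when these must be named. For bipointed $K$ and a simplicial set $T$, put
$$K\otimes T=(K\times T)\cup_{\bd^1\times T}\bd^1 .$$
The $m$-simplices of $\Hom(K,X)$ are the bipointed maps $K\otimes\Delta^m\to X$. \textbf{Homotopy} of bipointed maps is the equivalence relation generated by the maps $K\otimes\Delta^1\to X$.

Give $\Delta^k$ and its spine $I_k$ the base points $0,k$. Put
$$M_rX=\Hom(I_{2^r},X),\qquad MX=\varinjlim_r M_rX,$$
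where the transition maps are induced by the \textbf{halving maps} $I_{2k}\to I_k$, $i\mapsto\lfloor i/2\rfloor$. The functors $M_r$ and $M$ preserve homotopies.
\end{definition}

A \textbf{necklace} is a bipointed simplicial set $\Delta^{n_0}\vee\dots\vee\Delta^{n_k}$, in which the last vertex of each simplex is glued to the first vertex of the next. Let $Nec$ be the category of necklaces and bipointed maps, and put $\cN X=N(Nec\downarrow X)$.

Let $H^n=(\Delta^n\times\Delta^1)\cup_{\bd^n\times\Delta^1}\bd^n$. Its two ends $\epsilon_0,\epsilon_1:\Delta^n\to H^n$ define a monomorphism $\Delta^n\cup_{\bd^n}\Delta^n\to H^n$. Consider a square from $\bd^n\subset\Delta^n$ to $f:X\to Y$ with lower map $y:\Delta^n\to Y$. A \textbf{relative homotopy lifting} for it is an extension $x:\Delta^n\to X$ of the upper map, together with a map $H^n\to Y$ whose ends are $fx$ and $y$.

The following results are known.

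\begin{theorem}\label{known}
\begin{enumerate}
\item (Joyal; see \cite[Theorem 3.9.7]{Cis}) A map $f:X\to Y$ of quasi-categories is a Joyal equivalence if and only if $P(f)$ is essentially surjective and all the maps of Kan complexes $M_0(X;x,x')\to M_0(Y;fx,fx')$ are weak equivalences.
\item (\cite[Theorems 1.2 and 1.4]{DS1}, \cite[Section 5]{DS2}) The functor $\cN$ takes Joyal equivalences to weak equivalences. If $X$ is a quasi-category, then $\cN X$ is weakly equivalent to $M_0X$.
\item (\cite[Proposition 4.1]{DI}) A map of Kan complexes is a weak equivalence if and only if every square into it from $\bd^n\subset\Delta^n$, $n\ge0$, has a relative homotopy lifting.
\end{enumerate}
\end{theorem}

Let $\cT$ be the category of finite bipointed simplicial sets which are homotopy equivalent to $I_k$ for some $k\geq 0$, with all bipointed maps. It is essentially small, and we treat it as small.

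\begin{lemma}\label{thin}
The category $\cT$ contains all necklaces and all $I_k\otimes\Delta^m$. If $T\in\cT$, then $\cN T$ and $MT$ are weakly contractible.
\end{lemma}

\begin{proof}
For $n\ge1$ the map $\Delta^n\to\Delta^1$, $i\mapsto\lfloor i/n\rfloor$, has the long edge as a section, and the resulting endomorphism of $\Delta^n$ is pointwise at most the identity. So this map is a bipointed homotopy equivalence. Applying this to each simplex of a necklace shows that necklaces lie in $\cT$. A contraction of $\Delta^m$ shows that $I_k\otimes\Delta^m\in\cT$.

The functor $\cL$ preserves bipointed homotopies, because the inclusion $(T\times\Delta^1)\cup(\cL T\times\bd^1)\subset\cL T\times\Delta^1$ is inner anodyne. If $T$ is homotopy equivalent to $I_k$, Theorem \ref{known}(2) therefore gives
$$\cN T\simeq M_0\cL T\simeq M_0\cL I_k\simeq\cN I_k .$$
The last space is contractible, since $Nec\downarrow I_k$ has a terminal object.

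For $MT\simeq MI_k$ it suffices to show that $\Hom(I_l,I_k)$ is contractible when $l\ge k$. Its $m$-simplices are the chains $f_0\le\dots\le f_m$ of endpoint-preserving monotone maps $[l]\to[k]$ such that
$$f_m(i+1)\le f_0(i)+1\qquad(0\le i<l).$$
For $k=0$ this is a point. For $k\ge1$ put $(\rho f)(i)=\max(f(i),\min(i,1))$. Then $f\le\rho f$, and the displayed inequality remains true when $f_m$ is replaced by $\rho f_m$. Hence $\rho$ is a deformation retraction onto the subcomplex defined by $f(1)=1$. That subcomplex is isomorphic to $\Hom(I_{l-1},I_{k-1})$, so induction on $k$ applies.
\end{proof}

\begin{theorem}\label{paths}
\begin{enumerate}
\item If $X$ is a quasi-category, then $M_0X\to MX$ is a weak equivalence.
\item The functor $M$ takes Joyal equivalences to weak equivalences.
\item Sending a path to its composite gives a bijection from $\pi_0M(X;x,x')$ to $P(X)(x,x')$.
\end{enumerate}
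\end{theorem}

\begin{proof}
The map $M_0X\to M_rX$ is induced by $I_{2^r}\subset\Delta^{2^r}\to\Delta^1$. The first of these maps is inner anodyne, so it induces a trivial fibration. The second is a bipointed homotopy equivalence. This proves 1.

For 2, consider the natural maps
$$MX\longleftarrow\underset{(T\to X)\in\cT\downarrow X}{\operatorname{hocolim}}MT\longrightarrow N(\cT\downarrow X)\longleftarrow\cN X .$$
The middle map is a weak equivalence because each $MT$ is weakly contractible. The right map is a weak equivalence by Quillen's Theorem A, since the relevant comma categories have the nerves $\cN T$.

The left map is the colimit of the corresponding maps for the functors $M_r$. Regard the homotopy colimit of the $M_rT$ as a bisimplicial set, and fix the degree $m$ in $M_rT$. The fibre over an $m$-simplex $\sigma:I_{2^r}\otimes\Delta^m\to X$ of $M_rX$ is the nerve of the category of factorizations $I_{2^r}\otimes\Delta^m\to T\to X$ of $\sigma$ with $T\in\cT$. This category has an initial object by Lemma \ref{thin}. So the left map is a weak equivalence, and 2 follows from Theorem \ref{known}(2).

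The map in 3 is well defined because $P$ preserves finite products. It is bijective for quasi-categories by 1. The general case follows by applying 2 to $X\to\cL X$.
\end{proof}

Put $Q_rX=Ex^rM_rX$ and $QX=\varinjlim_rQ_rX=Ex^\infty MX$. The functor $Q_r$ has the left adjoint
$$\Sigma_rT=I_{2^r}\otimes sd^rT,$$
which preserves monomorphisms and finiteness. The maps $Q_r\to Q_{r+1}$ correspond to the maps $\Sigma_{r+1}\to\Sigma_r$ given by the halving map and the last vertex map.

\begin{definition}\label{problems}
A \textbf{type} $\alpha$ is either a pair $(n,r)\in\omega\times\omega$ or the symbol $*$. For each type $\alpha$ and each $k\in\omega$, define a map of finite arrows $u_\alpha\to w_{\alpha,k}$ as follows.
\begin{enumerate}
\item For $\alpha=(n,r)$, put $t=r+k$ and
\begin{align*}
u_\alpha&=\big(\Sigma_r\bd^n\to\Sigma_r\Delta^n\big),\\
w_{\alpha,k}&=\big(\Sigma_r\bd^n\cup_{\Sigma_t\bd^n}\Sigma_t\Delta^n\to\Sigma_r\Delta^n\cup_{\Sigma_t\Delta^n}\Sigma_tH^n\big).
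\end{align*}
The target of $w_{\alpha,k}$ is glued along $\epsilon_1$, and the map $w_{\alpha,k}$ is induced by $\epsilon_0$.
\item For $\alpha=*$, form a circle from two copies of $I_{2^k}$, namely a path $\xi$ from $a$ to $b$ and a path $\eta$ from $b$ to $a$. The simplicial set $\Sigma_{k+1}\bd^1$ consists of two copies of $I_{2^{k+1}}$ with common endpoints. Attach one copy of $\Sigma_{k+1}\Delta^1$ to the circle along the concatenated loop $\xi\eta$ and the constant loop at $a$. Attach another along $\eta\xi$ and the constant loop at $b$. Call the result $V_k$. Put $u_*=(\emptyset\to\{b\})$ and $w_{*,k}=(\{a\}\to V_k)$.
\end{enumerate}
A \textbf{problem} of type $\alpha$ in an arrow $f$ is a map $u_\alpha\to f$. A \textbf{solution of level $k$} is an extension of it to $w_{\alpha,k}$.
\end{definition}

By adjunction, a problem of type $(n,r)$ in $f:X\to Y$ consists of vertices $x,x'$ of $X$ and a square from $\bd^n\subset\Delta^n$ to $Q_r(X;x,x')\to Q_r(Y;fx,fx')$. A solution of level $k$ is a relative homotopy lifting for the image of this square in $Q_{r+k}$.

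\begin{lemma}\label{basic}
\begin{enumerate}
\item A problem with a solution of level $k$ has solutions of all higher levels.
\item If $u_\alpha=(K\to K')$ and $w_{\alpha,k}=(W\to W')$, then $K'\cup_KW\to W'$ is a monomorphism.
\item A problem of type $*$ in $f:X\to Y$, that is, a vertex $y$ of $Y$, has a solution if and only if $y$ is isomorphic in $P(Y)$ to some vertex $f(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\Sigma_{t+1}\to\Sigma_t$ induce maps $w_{\alpha,k+1}\to w_{\alpha,k}$ under $u_\alpha$. For $\alpha=*$ this uses the fact that halving commutes with concatenation of paths. This proves 1.

For $\alpha=(n,r)$, the map in 2 is a pushout of the monomorphism $\Sigma_t(\Delta^n\cup_{\bd^n}\Delta^n)\to\Sigma_tH^n$. For $\alpha=*$ it is the inclusion of the two vertices $a,b$ in $V_k$.

By Theorem \ref{paths}(3), $a$ and $b$ are isomorphic in $P(V_k)$, which gives one direction of 3. Conversely, represent mutually inverse isomorphisms between $f(x)$ and $y$ by paths $\xi,\eta$ of a common length $2^k$. The loops $\xi\eta$ and $\eta\xi$ are joined to constant loops by edges of the Kan complexes $Q(Y;fx,fx)$ and $Q(Y;y,y)$. These edges come from $Q_{k'+1}$ for some $k'\ge k$, and they define the required map $V_{k'}\to Y$.
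\end{proof}

\begin{theorem}\label{test}
A map $f:X\to Y$ of simplicial sets is a Joyal equivalence if and only if every problem in $f$ has a solution.
\end{theorem}

\begin{proof}
By Theorem \ref{paths} there are natural weak equivalences
$$M_0\cL X\to M\cL X\leftarrow MX\to QX .$$
Apply Theorem \ref{known}(1) to $\cL f$. It shows that $f$ is a Joyal equivalence if and only if $P(f)$ is essentially surjective and all the maps $Q(X;x,x')\to Q(Y;fx,fx')$ are weak equivalences. The first condition says that problems of type $*$ have solutions. By Theorem \ref{known}(3) and the finiteness of $\bd^n$, $\Delta^n$ and $H^n$, the second says that problems of all types $(n,r)$ have solutions.
\end{proof}

\section{Local Solvability and Boolean Localization}

\begin{definition}
A map $f$ of simplicial presheaves is \textbf{locally solvable} if, for each object $U$ and each problem in $f(U)$, there is a covering sieve $R$ of $U$ such that the restriction of the problem along each $V\to U$ in $R$ has a solution. The level of the solution may depend on $V\to U$.
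\end{definition}

\begin{lemma}\label{geom}
The functors $L^2$ and $p^*$ preserve and reflect local solvability.
\end{lemma}

\begin{proof}
For $f:X\to Y$ and a finite arrow $v$, the presheaf $hom(v,f)$ given by $U\mapsto hom(v,f(U))$ is a finite limit of the presheaves $X_m$ and $Y_m$. Local solvability says that
$$\coprod_khom(w_{\alpha,k},f)\to hom(u_\alpha,f)$$
is a local epimorphism for each $\alpha$. Both functors preserve finite limits and coproducts, and both preserve and reflect local epimorphisms.
\end{proof}

The local form of Theorem \ref{known}(3) is the main theorem of \cite{DI}.

\begin{theorem}[Dugger--Isaksen]\label{DIlocal}
A map $f$ of presheaves of Kan complexes is a local weak equivalence if and only if every square from $\bd^n\subset\Delta^n$ to $f(U)$ has a relative homotopy lifting after restriction along each member of some covering sieve of $U$.
\end{theorem}

\begin{lemma}\label{ab}
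A map $f:X\to Y$ is locally solvable if and only if the following conditions hold for every object $U$.
\begin{enumerate}
\item[(a)] For all $x,x'\in X(U)_0$, the map $M(X|_U;x,x')\to M(Y|_U;fx,fx')$ of simplicial presheaves on $\site/U$ is a local weak equivalence.
\item[(b)] Each $y\in Y(U)_0$ becomes isomorphic in $P(Y(V))$ to a vertex in the image of $f$, for all $V\to U$ in some covering sieve.
\end{enumerate}
Consequently $f$ is locally solvable if and only if $\cL f$ is.
\end{lemma}

\begin{proof}
In (a) one may replace $M$ by $Q$. By Theorem \ref{DIlocal}, condition (a) for all $U$ is then local solvability for the types $(n,r)$. By Lemma \ref{basic}(3), condition (b) is local solvability for the type $*$. Replacing $f$ by $\cL f$ does not change the vertices or the path categories. By Theorem \ref{paths}(2) it changes the presheaves in (a) only by sectionwise weak equivalences.
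\end{proof}

In a complete Boolean algebra, a sieve covers $b$ when its join is $b$. Such a sieve contains a partition $\{b_i\}$ of $b$, and $X(b)=\prod_iX(b_i)$ for every sheaf $X$. So if $f$ is a map of simplicial sheaves and $v\to v'$ is a fixed map of arrows, a map $v\to f(b)$ which extends to $v'$ locally extends to $v'$ over $b$. We refer to this as \textbf{patching}.

\begin{theorem}\label{localtest}
A map of simplicial presheaves is a local Joyal equivalence if and only if it is locally solvable.
\end{theorem}

\begin{proof}
By Lemmas \ref{geom} and \ref{ab}, $f$ is locally solvable if and only if $g=L^2\cL p^*L^2(f)$ is. Write $g:X\to Y$. The sheaves $X$ and $Y$ have local fillers for inner horns, so by patching they are sheaves of quasi-categories. If $g$ is a sectionwise Joyal equivalence, it is locally solvable by Theorem \ref{test}.

Suppose that $g$ is locally solvable, and let $x,x'\in X(b)_0$. By Lemma \ref{ab}(a) and Theorem \ref{paths}(1), the map
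$$M_0(X|_b;x,x')\to M_0(Y|_b;gx,gx')$$
is a local weak equivalence of sheaves of Kan complexes. The local relative homotopy liftings of Theorem \ref{DIlocal} patch, so this map is a weak equivalence on sections over $b$.

Now let $y\in Y(b)_0$. By Lemma \ref{ab}(b) there are a partition $\{b_i\}$ of $b$ and vertices $x_i$ with $g(x_i)\cong y|_{b_i}$ in $P(Y(b_i))$. In a quasi-category such an isomorphism is exhibited by two edges and two $2$-simplices, and these patch. Thus $P(g(b))$ is essentially surjective, and $g(b)$ is a Joyal equivalence by Theorem \ref{known}(1).
\end{proof}

The following properties appear, in slightly different forms, in \cite[Section 3]{M1}. The proof of the last one follows \cite[Lemma 3.24]{M1}.

\begin{corollary}\label{closure}
\begin{enumerate}
\item Sectionwise Joyal equivalences and the maps $X\to L^2X$ are local Joyal equivalences. The functors $L^2$ and $p^*$ preserve and reflect local Joyal equivalences.
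\item Local Joyal equivalences satisfy the 2 out of 3 property, and are closed under retracts and filtered colimits.
\item Suppose that one map in a diagram $B\leftarrow A\to C$ is a monomorphism, and that $A\to C$ is a local Joyal equivalence. Then $B\to B\cup_AC$ is a local Joyal equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement 1 follows from Theorems \ref{test} and \ref{localtest} and Lemma \ref{geom}. The 2 out of 3 property and closure under retracts follow from the definition. A problem in a filtered colimit comes from one of its terms, since $u_\alpha$ is finite, and this completes 2.

For 3, the functors $L^2$, $p^*$ and $\cL$ preserve monomorphisms, and applying one of them to the diagram does not affect the truth of the conclusion. For $L^2$ and $p^*$ this follows from 1, as they preserve pushouts up to sheafification. For $\cL$ it follows from the gluing lemma, applied sectionwise. After applying $L^2\cL p^*L^2$ we may therefore assume that $A\to C$ is a sectionwise Joyal equivalence. The conclusion then holds sectionwise, since the Joyal model structure is left proper.
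\end{proof}

\section{The Model Structure and its Generators}

\begin{definition}\label{expansion}
Let $i$ be a monomorphism of simplicial presheaves. An \textbf{expansion} of $i$ is the colimit of a sequence of arrows $i=j_0\to j_1\to\cdots$ formed in the following way. Call a problem in $j_s(U)$ \textbf{active} if its type is $*$, or is $(n,r)$ with $n,r\le s$. For each $U$ and each active problem $\pi:u_\alpha\to j_s(U)$, choose a covering sieve $R_\pi$ of $U$, and a number $k(\pi,\phi)$ for each $\phi:V\to U$ in $R_\pi$. Then $j_{s+1}$ is the pushout of the diagram of arrows
$$j_s\longleftarrow\coprod_{\pi,\phi}V\times u_\alpha\longrightarrow\coprod_{\pi,\phi}V\times w_{\alpha,k(\pi,\phi)},$$
where the left map is given by the restrictions $\phi^*\pi$.

A \textbf{basic inclusion} is an inclusion $A\subseteq B$ in which $B$ is a quotient of some $U\times\Delta^n$. Write $\cJ(\site)$ for the set of all expansions of basic inclusions.

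For simplicial sets there are no sieves to choose. For $g\in\omega^\omega$, write $j_{n,g}$ for the expansion of $\bd^n\subset\Delta^n$ in which every number chosen at stage $s$ equals $g(s)$. Its stage $s$ is a finite arrow $j_{n,g|s}$, which has finitely many active problems and depends only on $n$ and $g|s$.
\end{definition}

We can now state the main theorem. Parts 1 and 2 are proved in this section and part 3 in the next.

\begin{theorem}\label{main}
Let $\site$ be a small site, and put $\kappa=\max(\aleph_0,|Mor(\site)|)$.
\begin{enumerate}
\item The local Joyal equivalences and the monomorphisms are the weak equivalences and cofibrations of a left proper, cofibrantly generated model structure on $\sPre(\site)$, in which $\cJ(\site)$ is a generating set of trivial cofibrations. Thus the quasi-injective fibrations are exactly the maps with the right lifting property with respect to $\cJ(\site)$. This set has at most $2^\kappa$ members, each of size at most $\kappa$.
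\item If $\mathcal D\subseteq\omega^\omega$ is cofinal, then the maps $j_{n,g}$ with $n\in\omega$ and $g\in\mathcal D$ generate the trivial cofibrations of the Joyal model structure on simplicial sets.
\item If $\Sh(\site)$ is not the trivial topos, then every generating set of trivial cofibrations for $\sPre(\site)$ has size at least $\dom$. For the Joyal model structure on simplicial sets, the least size of a generating set is exactly $\dom$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{exptriv}
Every expansion is a trivial cofibration.
\end{lemma}

\begin{proof}
Write $j_s=(A_s\to B_s)$, and write $K\to K'$ and $W\to W'$ for the two coproducts in Definition \ref{expansion}. Then $j_{s+1}$ is the composite
$$A_s\cup_KW\to B_s\cup_KW\to B_s\cup_{K'}W' .$$
The first map is a pushout of $j_s$. The second is a pushout of $K'\cup_KW\to W'$, which is a monomorphism by Lemma \ref{basic}(2). By induction every $j_s$ is a monomorphism, and hence so is the colimit $j$.

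A problem in $j(U)$ comes from an active problem $\pi$ in $j_s(U)$ for some large $s$. Its restriction along each $V\to U$ in $R_\pi$ has a solution in $j_{s+1}(V)$, and hence in $j(V)$. Now apply Theorem \ref{localtest}.
\end{proof}

\begin{lemma}\label{factor}
Let $i$ be a monomorphism and $f$ a local Joyal equivalence. Every map of arrows $i\to f$ factors through some expansion of $i$.
\end{lemma}

\begin{proof}
Suppose that $j_s\to f$ has been constructed. Each active problem $\pi$ in $j_s(U)$ gives a problem in $f(U)$. By Theorem \ref{localtest} this has a solution over each $\phi$ in some covering sieve $R_\pi$. Choose one, and let $k(\pi,\phi)$ be its level. These choices define $j_{s+1}$, and the solutions define an extension $j_{s+1}\to f$.
\end{proof}

\begin{lemma}\label{cofinal}
Let $f$ be a Joyal equivalence of simplicial sets, and let $\mathcal D\subseteq\omega^\omega$ be cofinal. Every map from $\bd^n\subset\Delta^n$ to $f$ factors through $j_{n,g}$ for some $g\in\mathcal D$.
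\end{lemma}

\begin{proof}
Argue as in Lemma \ref{factor}. At each stage there are finitely many active problems, so by Lemma \ref{basic}(1) they have solutions in $f$ of a common level. This gives a factorization through $j_{n,g}$ for some $g\in\omega^\omega$.

It remains to construct, for $g'\ge g$, a map $j_{n,g'}\to j_{n,g}$ under $\bd^n\subset\Delta^n$. Suppose that $j_{n,g'|s}\to j_{n,g|s}$ has been constructed. It carries active problems to active problems. The latter have solutions of level $g(s)$, hence of level $g'(s)$, in $j_{n,g|s+1}$. These solutions extend the map to the next stage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts 1 and 2]
Let $\mathcal I$ be the set of basic inclusions. Any monomorphism is a transfinite composite of pushouts of members of $\mathcal I$, as one sees by adjoining one simplex at a time. We check the hypotheses of the recognition theorem \cite[Theorem 2.1.19]{Hovey} for $\mathcal I$ and $\cJ=\cJ(\site)$.

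All presheaves are small, and the weak equivalences satisfy the 2 out of 3 and retract axioms. Relative $\cJ$-cell complexes are trivial cofibrations by Lemma \ref{exptriv} and Corollary \ref{closure}. An $\mathcal I$-injective map lifts against all monomorphisms. So it is $\cJ$-injective, and it is a sectionwise trivial fibration and hence a local Joyal equivalence.

Finally, let $f$ be a $\cJ$-injective local Joyal equivalence. By Lemma \ref{factor}, a square from a member of $\mathcal I$ to $f$ factors through a square from a member of $\cJ$ to $f$. A lift in the second square gives a lift in the first, so $f$ is $\mathcal I$-injective. The model structure therefore exists, and it is left proper by Corollary \ref{closure}(3).

There are at most $2^\kappa$ basic inclusions, each of size at most $\kappa$. If $j_s$ has size at most $\kappa$, then there are at most $\kappa$ pairs $(\pi,\phi)$ at stage $s$. Hence $j_{s+1}$ has size at most $\kappa$, and there are at most $2^\kappa$ ways to form it. The stated bounds follow.

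For part 2, repeat the argument with the maps $\bd^n\subset\Delta^n$ in place of $\mathcal I$, and with Lemma \ref{cofinal} in place of Lemma \ref{factor}.
\end{proof}

\section{The Size of a Generating Set}

Size, rather than the number of maps, is the quantity to measure. Indeed, the coproduct of a generating set for the Joyal model structure is a single generator.

\begin{definition}\label{example}
For $h\in\omega^\omega$, let $\ell=\ell_h:\omega\to\omega$ be the nondecreasing function which takes each value $s$ exactly $h(s)+1$ times. Note that $\ell(t)>s$ implies $t>h(s)$.

Let $I_\infty$ be the spine of $N(\omega)$, with vertices written $\bar0,\bar1,\dots$. Let $S_h$ be the subcomplex of the join $N(\omega)\star I_\infty$ which consists of $N(\omega)$, $I_\infty$, and the simplices
$$(m_0,\dots,m_a,\bar r_0,\dots,\bar r_q)\qquad\text{with }m_a<\ell(r_0).$$
Define a retraction $\lambda:S_h\to N(\omega)$ by $\lambda(\bar r)=\ell(r)$. Form the cone $S_h^{\triangleright}$, with terminal cone point $\infty$, and its pushout along $\lambda$:
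$$E_h=N(\omega)\cup_{S_h}S_h^{\triangleright}.$$
Put $D=N(\omega)^{\triangleright}=N(\omega+1)$. The inclusion $N(\omega)\subset S_h$ induces a monomorphism
$$i_h:D\to E_h .$$
Write $e_r:\ell(r)\to\infty$ for the edge of $E_h$ which is the cone on $\bar r$.
\end{definition}

The simplices of $E_h$ outside $N(\omega)$ are the simplices of $S_h^\triangleright$ which involve $\infty$. So the edges $e_r$ are distinct, and a simplex lies outside $D$ exactly when one of its edges is some $e_r$.

\begin{lemma}\label{ihtriv}
The map $i_h$ is a Joyal equivalence.
\end{lemma}

\begin{proof}
Let $S^{\ge n}$ be the full subcomplex of $S_h$ on the vertices $v$ with $\lambda(v)\ge n$. Put $R_n=S^{\ge n}\cap I_\infty$. This is a ray, so it is weakly contractible. Build $S^{\ge n}$ from $R_n$ by adding the vertices $m=n,n+1,\dots$ in turn. On geometric realizations, adding $m$ attaches a cone on the join of $R_{m+1}$ with the (possibly empty) simplex on $n,\dots,m-1$. This join is contractible. Hence $S^{\ge n}$ is weakly contractible.

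A map $S\to Z$ to a quasi-category is cofinal if all the simplicial sets $S\times_ZZ_{z/}$ are weakly contractible \cite[Theorem 4.1.3.1]{Lurie}. It is then a contravariant equivalence over $Z$ \cite[Proposition 4.1.2.5]{Lurie}, which means that $Z\cup_SS^{\triangleright}\to Z^{\triangleright}$ is a Joyal equivalence. Applied to $\lambda$, this shows that the retraction $E_h\to D$ of $i_h$ is a Joyal equivalence.
\end{proof}

\begin{lemma}\label{separate}
Let $E^t\subset E_h$ consist of the simplices which do not have $e_{t+1}$ as an edge. Suppose that $u\le t$ and $\ell(u)=\ell(t)$. Then $e_u$ is not isomorphic, in the arrow category of $P(E^t)$, to the image of any morphism of $P(D)$.
\end{lemma}

\begin{proof}
Put $n=\ell(t)$ and $T=\{\bar r:r\le t,\ \ell(r)=n\}$. Let $\mathcal E$ be the category obtained from the poset $\omega+1$ by adding a second morphism $\dagger:n\to\infty$, whose composite with $m\to n$ for $m<n$ is the unique morphism $m\to\infty$. Send $e_r$ to $\dagger$ for $\bar r\in T$. Send every other edge of $E^t$ to the morphism of $\omega+1$ with the same endpoints.

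To see that this defines a functor $P(E^t)\to\mathcal E$, only the cones on edges $v\to v'$ of $S_h$ with $v,v'\ne\overline{t+1}$ need to be checked. The relation given by such a $2$-simplex holds provided that
$$v\in T\iff v'\in T\text{ and }\lambda(v)=n .$$
If $v=\bar r\in T$, then $v'$ is $\bar r$ or $\overline{r+1}$ and is not $\overline{t+1}$, so $v'\in T$. Conversely, suppose that $v'\in T$ and $\lambda(v)=n$. Then $v$ is not a vertex $m$ of $N(\omega)$, since that would require $m<n$. So $v$ is a vertex of $I_\infty$ equal to or preceding $v'$, and $v\in T$.

The functor sends $e_u$ to $\dagger$ and sends $P(D)$ into $\omega+1$. The lemma follows, since the only isomorphisms of $\mathcal E$ are identities.
\end{proof}

\begin{definition}
A map of arrows $(K\to F)\to(K'\to F')$ of simplicial sets is \textbf{absorbing} if the image of each edge of $F$ is isomorphic, in the arrow category of $P(F')$, to the image of a morphism of $P(K')$.
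\end{definition}

\begin{lemma}\label{growth}
Let $v_0\to\dots\to v_{s+1}$ be absorbing maps of finite arrows $v_q=(K_q\to F_q)$, and let $\nu$ be the number of edges of $F_{s+1}$. Suppose that there is a map $v_{s+1}\to i_h$ such that the composite $F_0\to E_h$ takes some edge to $e_r$. Then $h(s)<r+\nu$.
\end{lemma}

\begin{proof}
Let $t_q$ be the largest $t$ such that $e_r,e_{r+1},\dots,e_t$ all lie in the image of $F_q$. Then $t_0\le\dots\le t_{s+1}<r+\nu$.

Put $u=t_q$ and $t=t_{q+1}$. The image of $F_{q+1}$ lies in $E^t$, and $K_{q+1}$ maps to $D$. Since $v_q\to v_{q+1}$ is absorbing, $e_u$ is isomorphic in the arrow category of $P(E^t)$ to the image of a morphism of $P(D)$. Lemma \ref{separate} forces $\ell(t_q)<\ell(t_{q+1})$. Therefore $\ell(t_{s+1})>s$, and so $h(s)<t_{s+1}$.
\end{proof}

Call an object of $\site$ \textbf{null} if the empty sieve covers it. An object which maps to a null object is null. By transitivity of coverings, every covering sieve of a non-null object $U$ contains some $V\to U$ with $V$ non-null. The topos $\Sh(\site)$ is trivial exactly when all objects are null.

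\begin{lemma}\label{tower}
Let $j:A\to B$ be a trivial cofibration, $U$ a non-null object, and $e$ an edge of $B(U)$. There are non-null objects $U=U_0\leftarrow U_1\leftarrow\cdots$ and finite subcomplexes $F_q\subseteq B(U_q)$, with $e\in F_0$, such that restriction induces absorbing maps $v_q\to v_{q+1}$ between the arrows $v_q=(F_q\cap A(U_q)\to F_q)$.
\end{lemma}

\begin{proof}
Let $F_0$ be generated by $e$, and suppose that $U_q$ and $F_q$ have been chosen. By Lemma \ref{ab}(b), the endpoints of an edge of $F_q$ are locally isomorphic to vertices of $A$. By Lemma \ref{ab}(a) and Theorem \ref{paths}(3), the corresponding morphism between those vertices locally comes from $P(A)$. Since $F_q$ has finitely many edges, there is a covering sieve of $U_q$ over whose members $V$ every edge of $F_q$ becomes isomorphic to the image of a morphism of $P(A(V))$. Take for $U_{q+1}$ a non-null member. The functor $P$ preserves filtered colimits, so the finitely many morphisms and equations involved already exist in a finite subcomplex $F_{q+1}\subseteq B(U_{q+1})$ containing the image of $F_q$.
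\end{proof}

For each such edge $e$, fix one sequence as in Lemma \ref{tower}, and write $\nu_e(s)$ for the number of edges of $F_{s+1}$. The function $\nu_e$ is chosen without reference to any map out of $j$.

\begin{proof}[Proof of Theorem \ref{main}, part 3]
Let $\cJ$ be a set of trivial cofibrations of size less than $\dom$. Consider the functions $s\mapsto r+\nu_e(s)$, where $r\in\omega$ and $e$ is an edge, over a non-null object, of the target of a member of $\cJ$. There are fewer than $\dom$ of these, as $\dom$ is uncountable. So some $h\in\omega^\omega$ is not pointwise bounded by any of them.

Let $\tilde\imath_h$ be the map of presheaves which is $i_h$ on non-null objects and the identity of $\Delta^0$ on null objects, with identity restriction maps between non-null objects. It is a trivial cofibration by Lemma \ref{ihtriv}. It is not an isomorphism, because there is a non-null object. So it does not lift against itself, and it is not a fibration.

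However, $\tilde\imath_h$ has the right lifting property with respect to every $j:A\to B$ in $\cJ$. Given a square $j\to\tilde\imath_h$, it is enough to show that $B(U)$ maps into $D$ for each non-null $U$. Otherwise some edge $e$ of $B(U)$ maps to some $e_r$. Lemma \ref{growth}, applied to the composites $v_{s+1}\to j(U_{s+1})\to i_h$, then gives $h(s)<r+\nu_e(s)$ for every $s$. This contradicts the choice of $h$. Hence $\cJ$ is not a generating set.

For simplicial sets, part 2 with $|\mathcal D|=\dom$ gives a generating set of size $\dom$, since each $j_{n,g}$ is countable.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item The trivial cofibrations of the Joyal model structure are not generated by any countable set of maps of countable simplicial sets. In particular, they are not generated by maps of finite simplicial sets.
\item The existence of a generating set of size $\aleph_1$ for the Joyal model structure is independent of ZFC, provided that ZFC is consistent.
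\item Not every Joyal equivalence is a filtered colimit of Joyal equivalences between finite simplicial sets.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement holds because $\dom$ is uncountable. The second holds because $\dom=\aleph_1$ is independent of ZFC \cite{Blass}. For the third, let $v$ be a finite arrow which is a Joyal equivalence. Its identity map is absorbing. If $h$ is unbounded, Lemma \ref{growth} shows that every map $v\to i_h$ sends the target of $v$ into $D$. So $i_h$ is not a colimit of such arrows.
\end{proof}

By contrast, the weak equivalences of the standard model structure on simplicial sets form a finitely accessible category \cite{RR,BS}.

\section{Simplicial Sheaves on a Boolean Algebra}

In this section the site is an arbitrary complete Boolean algebra $\bool$. Sheafification preserves trivial cofibrations, so a map of simplicial sheaves is a quasi-injective fibration if and only if it lifts against all trivial cofibrations of simplicial sheaves.

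The algebra $\bool$ is \textbf{weakly distributive} if
$$\bigvee_{g\in\omega^\omega}\ \bigwedge_{s\in\omega}a_{s,g(s)}=1$$
whenever $a_{s,0}\le a_{s,1}\le\cdots$ and $\bigvee_ka_{s,k}=1$ for every $s$. The index $s$ may equally well run through any countable set.

\begin{theorem}\label{boolmain}
The following are equivalent for a complete Boolean algebra $\bool$.
\begin{enumerate}
\item $\bool$ is weakly distributive.
\item Every map of simplicial sheaves on $\bool$ which is a sectionwise quasi-fibration and a local Joyal equivalence is a sectionwise trivial fibration.
\item The quasi-injective fibrations of simplicial sheaves on $\bool$ are exactly the sectionwise quasi-fibrations.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{wd}
If $\bool$ is weakly distributive, then condition 2 of Theorem \ref{boolmain} holds.
\end{lemma}

\begin{proof}
Let $f$ be a map as in condition 2, and let $\phi_\emptyset$ be a square from $\bd^n\subset\Delta^n$ to $f(b)$. For finite sequences $\tau$ of natural numbers we define elements $b_\tau\le b$ and maps $\phi_\tau:j_{n,\tau}\to f(b_\tau)$, starting with $b_\emptyset=b$.

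Given $\phi_\tau$, let $b_{\tau k}$ be the join of those $c\le b_\tau$ such that the images in $f(c)$ of all active problems of $j_{n,\tau}$ have solutions of level $k$. By patching, such solutions exist over $b_{\tau k}$ itself. They define a map $\phi_{\tau k}$ which extends the restriction of $\phi_\tau$. By Lemma \ref{basic}(1), the elements $b_{\tau k}$ increase with $k$. Their join is $b_\tau$, because $f$ is locally solvable and there are finitely many active problems.

Apply weak distributivity to the elements $b_{\tau k}\vee\neg b_\tau$. It shows that $b$ is the join of the elements
$$c_G=b\wedge\bigwedge_\tau\big(b_{\tau G(\tau)}\vee\neg b_\tau\big),$$
where $G$ runs through all functions from finite sequences to $\omega$. Given $G$, define $g$ recursively by $g(s)=G(g|s)$. By induction, $c_G\le b_{g|s}$ for every $s$. So the maps $\phi_{g|s}$ assemble to a map $j_{n,g}\to f(c_G)$ which extends the restriction of $\phi_\emptyset$. Since $j_{n,g}$ is a trivial cofibration and $f(c_G)$ is a quasi-fibration, the square $\phi_\emptyset$ has a lift over $c_G$. By patching, it has a lift over $b$.
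\end{proof}

\begin{lemma}\label{notwd}
If $\bool$ is not weakly distributive, then there is a trivial cofibration of simplicial sheaves on $\bool$ which is a sectionwise quasi-fibration but not an isomorphism.
\end{lemma}

\begin{proof}
Choose $a_{s,k}$ as in the definition of weak distributivity, such that
$$b_\emptyset=\neg\bigvee_g\bigwedge_sa_{s,g(s)}\ne0 .$$
Put $a_{s,-1}=0$. For a sequence $\tau$ of length $s$, put $b_{\tau k}=b_\tau\wedge a_{s,k}\wedge\neg a_{s,k-1}$. The elements $b_{\tau k}$, $k\in\omega$, are disjoint and have join $b_\tau$. Call $h\in\omega^\omega$ \textbf{compatible} with $c\in\bool$ if $c\wedge b_{h|t}\ne0$ for all $t$. Every nonzero $c\le b_\emptyset$ has a compatible function, whose values can be chosen one at a time.

The values $\ell_h(r)$ for $r<t$ depend only on $h|t$. Hence so does the subcomplex $E_{h|t}\subset E_h$ of simplices having no edge $e_r$ with $r\ge t$. Define simplicial presheaves $D'\subseteq E'$ by $D'(0)=E'(0)=\Delta^0$ and, for $c\ne0$,
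$$D'(c)=D,\qquad E'(c)=D\cup\bigcup_{c\le b_\tau}E_\tau .$$
The sequences $\tau$ in this union form a chain under extension. The restriction maps between nonzero elements are inclusions, so both presheaves are separated. If $c\le b_\emptyset$ and $h$ is compatible with $c$, then $E'(c)\subseteq E_h$. Let $\iota:L^2D'\to L^2E'$ be the induced monomorphism. It is not an isomorphism, because $e_0\in E'(b_\tau)$ for any $\tau$ of length one with $b_\tau\ne0$.

To see that $\iota$ is a local Joyal equivalence, consider a problem in $D'(c)\to E'(c)$. If $c=0$ or $c\not\le b_\emptyset$, this map is an identity and the problem has a solution. Otherwise let $0\ne c'\le c$, and choose $h$ compatible with $c'$. By Lemma \ref{ihtriv} and Theorem \ref{test}, the problem has a solution in $i_h$. By finiteness, the solution lies in $D\to E_{h|t}$ for some $t$, so it is a solution over the nonzero element $c'\wedge b_{h|t}$. As $c'$ was arbitrary, the elements over which the problem has a solution have join $c$. Thus $D'\to E'$, and hence $\iota$, is locally solvable.

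Finally, let $j:A\to B$ be a trivial cofibration of simplicial sets, and let $\phi:j\to\iota(b)$ be a square. It suffices to show that $\phi$ maps $B$ into $L^2D'(b)$. If it does not, then some simplex of $B$ restricts, over some nonzero $c\le b$, to a simplex of $E'(c)$ outside $D$. Then $c\le b_\emptyset$, and $\phi(e)|_c=e_r$ for some edge $e$ of $B$ and some $r$.

Let $v_q$ and $\nu_e$ be given by Lemma \ref{tower} for the one-point site, and put $g(s)=r+\nu_e(s)$. By the definition of $b_\emptyset$, there is an $s$ such that $c'=c\wedge\neg a_{s,g(s)}$ is nonzero. Since $v_{s+1}$ is finite, after replacing $c'$ by a smaller nonzero element we may assume that $\phi$ maps $v_{s+1}$ to the arrow $D\to E'(c')$. Choose $h$ compatible with $c'$. This gives a map $v_{s+1}\to i_h$, so $h(s)<g(s)$ by Lemma \ref{growth}. But then
$$0\ne c'\wedge b_{h|s+1}\le a_{s,h(s)}\le a_{s,g(s)},$$
which contradicts the choice of $c'$.
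\end{proof}

\begin{proof}[Proof of Theorem \ref{boolmain}]
Lemma \ref{wd} shows that 1 implies 2. A trivial cofibration which is a quasi-injective fibration is an isomorphism, so Lemma \ref{notwd} shows that 3 implies 1.

Assume 2. Let $\mathcal K$ be the set of maps $L^2(b\times j_{n,g})$. These are trivial cofibrations, and by Theorem \ref{main}(2) the $\mathcal K$-injective maps of sheaves are the sectionwise quasi-fibrations. So every quasi-injective fibration is a sectionwise quasi-fibration.

For the converse, let $i$ be a trivial cofibration of sheaves. The small object argument in sheaves gives $i=fk$, where $k$ is a relative $\mathcal K$-cell complex and $f$ is a sectionwise quasi-fibration. By Corollary \ref{closure}, $k$ is a local Joyal equivalence, and hence so is $f$. By 2, $f$ is a sectionwise trivial fibration. A sectionwise trivial fibration of simplicial sheaves on a complete Boolean algebra has the right lifting property with respect to all monomorphisms of simplicial sheaves \cite[Section 10]{Rezk}. Therefore $i$ is a retract of $k$, and every sectionwise quasi-fibration lifts against $i$.
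\end{proof}

\begin{example}
Power set algebras and measure algebras are weakly distributive \cite{Jech}, so their quasi-injective fibrations are detected in sections. The algebra of regular open subsets of the Baire space $\omega^\omega$ is not weakly distributive. Indeed, for $a_{s,k}=\{h:h(s)\le k\}$, each set $\bigcap_sa_{s,g(s)}$ has empty interior.
\end{example}

\begin{remark}
Conditions 2 and 3 are stated for arbitrary $\bool$ in \cite[Lemma 4.3 and Theorem 4.2]{M1}. The argument there applies patching to a map with target $\cL(Y)$, which need not be a sheaf. The existence theorem \cite[Theorem 3.3]{M1} does not depend on these statements.
\end{remark}

\end{document}
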